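\documentclass[a4paper,10pt]{article}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,sectsty}
\sectionfont{\centering}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\st}{\mathrm{stiff}}
\newcommand{\soft}{\mathrm{soft}}
\newcommand{\ls}{\mathrm{ls}}
\newcommand{\itr}{\mathrm{int}}
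\newcommand{\per}{\mathrm{per}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Ah}{A_{\mathrm{hom}}}
\newcommand{\Hh}{\cH_{\mathrm{hom}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\avg}{avg}

\title{\Large\textbf{HIGH-CONTRAST COMPOSITES WITH\\ ARBITRARILY PLACED INCLUSIONS:\\ NORM-RESOLVENT ASYMPTOTICS TO ALL ORDERS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.2cm}

\begin{quotation}
\noindent\textbf{Abstract:} For a smooth periodic ``stiff-soft-stiff'' composite, Lim constructed a homogenized operator with norm-resolvent error $O(\eps^2)$. We show that its resolvent is the first term of a series that converges in operator norm, uniformly in the quasimomentum. After $N$ correctors the error is $O(\eps^{2N+2})$, and this order is sharp for every $N$. Measurable coefficients and Lipschitz interfaces suffice. The same theorem holds without periodicity, on the whole space or on a domain, with a homogenized operator that couples the soft phase to a discrete network. We then find the limit of the spectrum for every arrangement of uniformly Lipschitz, separated inclusions in $\R^d$. This answers a question of Cherdantsev, Cherednichenko and Vel\v{c}i\'c about random composites.
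\end{quotation}

\section{Introduction}

When the contrast between the phases of a composite is the square of the size of its microstructure, the soft parts resonate at frequencies of order one and the spectrum can develop gaps. Approximations of the resolvent in operator norm are well suited to this regime, because they control the spectrum. The sharpest ones available have error $O(\eps^2)$, and they require a periodic medium with regular interfaces. This paper removes these three limitations.

\subsection*{Problem outline}

Let an open set $\Omega\subset\R^d$, $d\ge2$, be divided into a stiff part $\Omega_\st$ and a soft part $\Omega_\soft$, and let $a$ be a uniformly elliptic matrix field. We study
\begin{equation}\label{eq:op}
A_\eps=-\operatorname{div}(a_\eps\nabla\,\cdot\,)\ \text{ on }L^2(\eps\Omega),\qquad
a_\eps(x)=\begin{cases}a(x/\eps),&x/\eps\in\Omega_\st,\\ \eps^2a(x/\eps),&x/\eps\in\Omega_\soft.\end{cases}
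\end{equation}
The main example is a connected stiff ``landscape'' containing soft inclusions, each of which may have a stiff core.

Lim \cite{Lim} treats the case where $\Omega=\R^d$, $a=I$, and one smooth soft annulus is repeated periodically. Then $A_\eps$ decomposes into fibres $A_\eps^{(\tau)}$ on the unit cell $Q$. His main result \cite[Theorem 7.3]{Lim} gives a self-adjoint operator $\mathcal A^{(\tau)}_{\eps,\mathrm{hom}}$ on a subspace $L^2(Q_\soft)\oplus\C^2$ of $L^2(Q)$ with
\begin{equation}\label{eq:lim}
\big\|(A_\eps^{(\tau)}-z)^{-1}-(\mathcal A^{(\tau)}_{\eps,\mathrm{hom}}-z)^{-1}\big\|\le C\eps^2,
\end{equation}
uniformly in $\tau$ and in $z$ from a compact subset of $\C\setminus\R$. We go beyond \eqref{eq:lim} with the following ingredients.
\begin{enumerate}[label=(\Alph*)]
\item A splitting of the form domain that is orthogonal for the stiff energy alone. It does not depend on the contrast, and the stiff energy is coercive on one summand.
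\item A Krein-type formula for this splitting, in which all operators are bounded.
\item An exponentially localized basis on the stiff phase, which replaces the Floquet transform.
\item For the spectrum, a convexity argument that finds, inside any medium, large cubes which look homogeneous to a plane wave.
\end{enumerate}

\subsection*{Existing literature}

For periodic soft inclusions, the limit spectrum was found by Hempel and Lienau \cite{HL} and by Zhikov \cite{Zh}. Cherednichenko and Cooper \cite{CC} proved an $O(\eps)$ resolvent estimate. Cooper, Kamotski and Smyshlyaev \cite{CKS} obtained $O(\eps)$ in terms of the two-scale limit operator, by a variational method that allows rough coefficients. The order $\eps^2$ was reached with boundary triples by Cherednichenko, Ershova and Kiselev \cite{CEK}. Their method is the one used in \cite{Lim}, and in \cite{CKVZ} for elasticity with $C^{1,1}$ interfaces and Lipschitz coefficients. All these results assume periodicity.

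Convergent series are known at a fixed quasimomentum \cite{LV}, and for individual long Bloch waves \cite{FLS}. A resolvent series with $\eps$-independent coefficients cannot converge uniformly in $\tau$, since its leading term jumps at $\tau=0$. We expand about the homogenized operator instead.

For random media, Bonhomme, Duerinckx and Gloria \cite{BDG} prove error estimates for the two-scale expansion. For a different model, non-periodic systems of subwavelength resonators, Ammari, Miao and Qiu \cite{AMQ} prove resolvent convergence to a discrete operator.

Our tools have the following origins. Splitting off the kernel of the stiff energy is the starting point of \cite{CKS}. In (A) we split off a larger space, so that coercivity on the complement is uniform. Ingredient (B) is a Schur complement, and we borrow its notation from Ryzhov \cite{Ry}. The basis in (C) comes from numerical homogenization, namely from M{\aa}lqvist and Peterseim \cite{MP} and Owhadi \cite{Ow}. High-contrast versions of that method, with finite element error bounds and no periodicity, appear in \cite{HM,PV}. We apply the construction to the stiff phase only, which makes the basis independent of the contrast and of the frequency. The subadditive energy used in (D) is that of Dal Maso and Modica \cite{DM}.

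\subsection*{Motivation for the non-periodic setup}

The spectrum is sensitive to rare regions of the medium, which averaging does not detect. For stationary ergodic inclusions, Cherdantsev, Cherednichenko and Vel\v{c}i\'c \cite{CCV} introduced a set $\cG$, defined by the largest local averages of Zhikov's function, and proved that it contains the limit spectrum. They proved equality under a finite range of dependence. In their introduction they leave open whether $\cG$ is the limit in general. We show that it is, and that no probabilistic hypothesis is needed.

\subsection*{Main results}

\begin{itemize}
\item Theorem \ref{thm:main} is the homogenization result. It replaces $C\eps^2$ in \eqref{eq:lim} by $(C\eps^2)^{N+1}$ for every $N$, with self-adjoint approximants and matching lower bounds. It holds for rough periodic media, uniformly in $\tau$, and for non-periodic media. Estimate \eqref{eq:lim} is the smooth periodic case with $N=0$.
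\item Proposition \ref{prop:explicit} shows that in the periodic case the classical cell problem already gives accuracy $\eps^2$. The operators built from it in \cite{CC,CKS,CKVZ} come with $O(\eps)$ estimates, while the $O(\eps^2)$ results in \cite{CEK,CKVZ,Lim} use a Steklov eigenproblem for each $\tau$.
\item Theorem \ref{thm:spec} shows that $\sigma(A_\eps)$ converges to $\cG$ for every array of inclusions in $\R^d$, with or without cores.
\end{itemize}

\subsection*{Structure of paper}

Sections \ref{s:prelim} and \ref{s:problem} contain notation and hypotheses. Section \ref{s:split} constructs the splitting, and Section \ref{s:asymp} proves the resolvent formula. Section \ref{s:ident} describes the homogenized operator, and Section \ref{s:result} gives the main theorem. Section \ref{s:spec} treats the spectrum. A geometric lemma is proved in the appendix.

\section{Preliminaries}\label{s:prelim}

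\subsection{Notation and conventions}

The $L^2$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. Forms are linear in the first argument. For a form $\mathfrak s$ we put $\mathfrak s[u]=\mathfrak s(u,u)$ and $\mathfrak s_z=\mathfrak s-z(\cdot,\cdot)$. The mean of $u$ over a set $B$ is $\langle u\rangle_B$. Cubes are parallel to the axes. If an operator is self-adjoint in a closed subspace, \emph{its resolvent is extended by zero to the orthogonal complement}.

\subsection{Restrictions of a form}

Let $\ft$ be a closed non-negative form with dense domain $\cV$ in a Hilbert space $\cH$, and let $A$ be its operator. If $X$ is a closed subspace of $\cV$, then $\ft|_X$ defines a self-adjoint operator $A_X$ in the $\cH$-closure of $X$.

\begin{lem}\label{lem:restrict}
(i) If $u=(A+1)^{-1}f$, then
\[
\big(f,[(A+1)^{-1}-(A_X+1)^{-1}]f\big)=\min_{v\in X}\ft_{-1}[u-v].
\]
In particular, the difference of resolvents is non-negative and decreases as $X$ grows.

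(ii) Let $B$ be self-adjoint in a closed subspace of $\cH$, and let $-1,z\in\rho(A)\cap\rho(B)$. Then
\[
\|(A-z)^{-1}-(B-z)^{-1}\|\le\Big(1+\frac{|z+1|}{\dist(z,\sigma(A))}\Big)\Big(1+\frac{|z+1|}{\dist(z,\sigma(B))}\Big)\|(A+1)^{-1}-(B+1)^{-1}\|.
\]
\end{lem}

\begin{proof}
(i) The vector $u_X=(A_X+1)^{-1}f$ is the $\ft_{-1}$-orthogonal projection of $u$ onto $X$. Hence $(f,u-u_X)=\ft_{-1}(u,u-u_X)=\ft_{-1}[u-u_X]$.

(ii) We argue as in \cite[Section 2]{CKVZ}. The two resolvents $R,R'$ satisfy the resolvent identity, so
\[
R(z)-R'(z)=\big(I+(z+1)R(z)\big)\big(R(-1)-R'(-1)\big)\big(I+(z+1)R'(z)\big).\qedhere
\]
\end{proof}

\section{Problem formulation}\label{s:problem}

\subsection{Operator on the full domain}\label{s:full}

Let $\Omega_\st$ and $\Omega_\soft$ be disjoint open subsets of $\Omega$ that cover it up to a null set. Let $a$ be measurable, real and symmetric, with $\Lambda^{-1}I\le a\le\Lambda I$. On $\cV=H^1_0(\Omega)\subset\cH=L^2(\Omega)$ define
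\begin{equation}\label{eq:forms}
\fa(u,v)=\int_{\Omega_\st}a\nabla u\cdot\overline{\nabla v},\qquad
\fb(u,v)=\int_{\Omega_\soft}a\nabla u\cdot\overline{\nabla v},\qquad
\ft=\eps^{-2}\fa+\fb.
\end{equation}
The rescaling $y=x/\eps$ makes \eqref{eq:op}, with Dirichlet conditions, unitarily equivalent to the operator of $\ft$. From now on $A_\eps$ denotes the latter. We need only one geometric hypothesis.

\begin{assu}\label{ass}
There are $r,\kappa>0$ and a non-empty family of balls $B_j=B(y_j,r)$, whose doubles are disjoint and lie in $\Omega_\st$, with the following property. Every $u\in\cV$ with $\langle u\rangle_{B_j}=0$ for all $j$ agrees on $\Omega_\st$ with some $\tilde u\in\cV$ such that
\begin{equation}\label{eq:ext}
\fb[\tilde u]+\|\tilde u\|^2\le\kappa\,\fa[u].
\end{equation}
\end{assu}

The constants in Theorem \ref{thm:main} depend only on $d,\Lambda,r,\kappa$. The geometry may therefore vary with $\eps$, as it does when the physical domain $\eps\Omega$ is fixed.

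\begin{defn}\label{def:array}
An \emph{array of inclusions} consists of connected open sets $I_n$ with $\overline{I_n}\subset\Omega$, and cores $C_n\subset I_n$ that are empty or connected and open, such that for some $\varrho\in(0,1)$:
\begin{itemize}
\item $\operatorname{diam}I_n\le1/\varrho$, $\dist(I_n,I_m)\ge\varrho$ for $n\ne m$, and $\dist(C_n,\partial I_n)\ge\varrho$;
\item all $I_n$ and $C_n$ are minimally smooth (uniformly Lipschitz) in the sense of Stein \cite{St}, with common constants, and $\R^d\setminus\bigcup_n\overline{I_n}$ is connected;
\item each unit ball centred outside $\Omega$ contains a ball of radius $\varrho$ that misses $\Omega$.
\end{itemize}
We then set $\Omega_\ls=\Omega\setminus\bigcup_n\overline{I_n}$, $\Omega_\st=\Omega_\ls\cup\bigcup_nC_n$ and $\Omega_\soft=\bigcup_n(I_n\setminus\overline{C_n})$.
\end{defn}

The last condition is void for $\Omega=\R^d$. It holds uniformly in $\eps\le1$ if $\eps\Omega$ is a fixed bounded Lipschitz domain.

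\begin{lem}\label{lem:array}
Every array satisfies Assumption \ref{ass}, with exactly one ball in each non-empty core, unless it is so small that the construction below yields no ball. The numbers $r,\kappa$ depend only on $d$, $\Lambda$, $\varrho$ and the smoothness constants. If $\Omega=\R^d$, then $\Omega_\ls$ fills a fixed positive fraction of every large cube.
\end{lem}

\begin{proof}
See Appendix \ref{app}. The exceptional case does not occur if $\Omega$ contains a sufficiently large cube.
\end{proof}

\subsection{Operators on the unit cell}\label{s:cell}

Let $Q=(0,1)^d$, and let $Q_\itr\Subset I_0\Subset Q$ be Lipschitz domains such that $Q_\ls=Q\setminus\overline{I_0}$ is connected. Put $Q_\soft=I_0\setminus\overline{Q_\itr}$, $\Gamma_\itr=\partial Q_\itr$ and $\Gamma_\ls=\partial I_0$. The stiff phase is $Q_\itr\cup Q_\ls$.

For $\tau\in[-\pi,\pi]^d$, define $\fa,\fb,\ft$ on $\cV=H^1_\per(Q)\subset\cH=L^2(Q)$ as in \eqref{eq:forms}, with $\nabla+i\tau$ in place of $\nabla$. The operator of $\ft$ is the fibre $A_\eps^{(\tau)}$. For $\star\in\{\itr,\ls\}$, let $\fa_\star$ be the part of $\fa$ coming from $Q_\star$, and let $\cV_\star\subset H^1(Q_\star)$ be the space of restrictions of elements of $\cV$. The setting of \cite{Lim} is the case of smooth interfaces and $a=I$.

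From here on, $A$ stands for either $A_\eps$ or $A_\eps^{(\tau)}$. We give $\cV$ the inner product $\fa+\fb+(\cdot,\cdot)$.

\section{Splitting the form domain}\label{s:split}

\subsection{General construction}

\begin{defn}
A \emph{splitting} is a direct sum $\cV=V\dotplus W$ of closed subspaces such that
\begin{equation}\label{eq:split}
\fa(v,w)=0\quad\text{and}\quad\fb[w]+\|w\|^2\le\kappa\,\fa[w]\qquad\text{for all }v\in V,\ w\in W.
\end{equation}
Its \emph{homogenized operator} is $\Ah=A_V$. This acts in the $L^2$-closure $\Hh$ of $V$. We write $P$ for the orthogonal projection onto $\Hh$, and put
\[
\kappa_0=\sup_{0\ne w\in W}\|(I-P)w\|^2/\fa[w].
\]
\end{defn}

By \eqref{eq:split}, $W$ is a Hilbert space with inner product $\fa$. We always use this inner product on $W$. Let $\cV_0$ be the space of elements of $\cV$ that vanish on the stiff phase.

\begin{lem}\label{lem:split}
Let $\cN$ be a closed subspace with $\cV_0\subset\cN\subset\cV$. Suppose that for each $u\in\cN$ some $\tilde u\in u+\cV_0$ satisfies \eqref{eq:ext}. Then
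\[
V=\{v\in\cV:\fa(v,u)=0\text{ for all }u\in\cN\},\qquad W=\cN\ominus\cV_0
\]
is a splitting, and $V\cap\cN=\cV_0$.
\end{lem}

\begin{proof}
An element $w\in W$ has the least $\cV$-norm in $w+\cV_0$, and $\fa[\cdot]$ is constant on this set. This gives \eqref{eq:split}, and hence $V\cap W=\{0\}$. Given $u\in\cV$, the Riesz theorem gives $w\in W$ such that $u-w$ is $\fa$-orthogonal to $W$. Since $\cN=\cV_0+W$, we have $u-w\in V$. The last claim follows from $\cV_0\subset V$.
\end{proof}

\subsection{The splitting on the full domain}

Under Assumption \ref{ass}, apply Lemma \ref{lem:split} with $\cN=\{u\in\cV:\langle u\rangle_{B_j}=0\text{ for all }j\}$. Let $\omega_j\in C_c^\infty(B_j)$ be translates of one function, with $\langle\omega_j\rangle_{B_j}=1$. Let $\Phi_j$ be the restriction to $\Omega_\st$ of the $V$-component of $\omega_j$.

\begin{prop}\label{prop:network}
The space $V$ consists of those $v\in\cV$ that equal $\sum_jc_j\Phi_j$ on $\Omega_\st$ for some $c\in\ell^2$. Here $c_j=\langle v\rangle_{B_j}$, and
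\begin{equation}\label{eq:inverse}
\fa[v]+\|v\|^2_{L^2(\Omega_\st)}\le C\|c\|_{\ell^2}^2\le C^2\|v\|^2_{L^2(\Omega_\st)}.
\end{equation}
Moreover $\kappa_0\ge1/C$. The constant $C$ depends only on $d,\Lambda,r,\kappa$.
\end{prop}

\begin{proof}
For $c\in\ell^2$, split $\omega=\sum_jc_j\omega_j$ as $v_c+w_c\in V\dotplus W$. Then $v_c$ has means $c_j$, and
\[
\fa[v_c]+\fa[w_c]=\fa[\omega]\le C\|c\|_{\ell^2}^2,\qquad\|w_c\|^2\le\kappa\,\fa[w_c].
\]
This proves the first inequality for $v_c$, and shows that $v_c=\sum_jc_j\Phi_j$ on $\Omega_\st$. The second inequality is Cauchy--Schwarz on each ball. If $v\in V$ has means $c_j$, then $v-v_c\in V\cap\cN=\cV_0$. This gives the description of $V$.

To bound $\kappa_0$, fix $0\ne\psi_0\in C_c^\infty(B(0,r))$, and put $\psi(y)=\psi_0(y-y_j)e^{ine_1\cdot y}$ and $w=\partial_1\psi$. Then $w\in W$. For $v\in V$, \eqref{eq:inverse} gives
\[
|(w,v)|=|(\psi,\partial_1v)|\le C\|\psi\|\,\|v\|\le\tfrac12\|w\|\,\|v\|
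\]
if $n$ is fixed large enough. Thus $\|(I-P)w\|\ge\frac12\|w\|$, while $\fa[w]\le C\|w\|^2$.
\end{proof}

\subsection{The splitting on the unit cell}

Friedrichs' inequality for $e^{i\tau\cdot y}u$ shows that $\fa_\star[u]+\|u\|^2_{L^2(\Gamma_\star)}$ is equivalent to $\|u\|^2_{H^1(Q_\star)}$, uniformly in $\tau$. The trace map is compact. So the Steklov quotient $\fa_\star[u]/\|u\|^2_{L^2(\Gamma_\star)}$ on $\cV_\star$ has eigenvalues $0\le\lambda_1^\star\le\lambda_2^\star\le\cdots$. Let $\Psi_\star$ be any first eigenfunction:
\begin{equation}\label{eq:steklov}
\fa_\star(\Psi_\star,u)=\lambda_1^\star\,(\Psi_\star,u)_{L^2(\Gamma_\star)},\qquad u\in\cV_\star.
\end{equation}
We need neither simplicity of $\lambda_1^\star$ nor continuity of $\Psi_\star$ in $\tau$.

\begin{prop}\label{prop:cell}
There is a splitting with
\[
V=\{v\in H^1_\per(Q):v|_{Q_\star}\in\C\Psi_\star\text{ for }\star=\itr,\ls\},
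\]
for which $\kappa$ and $1/\kappa_0$ are bounded independently of $\tau$.
\end{prop}

\begin{proof}
On the hyperplane $\int_{Q_\star}e^{i\tau\cdot y}u=0$, the Poincar\'e and trace inequalities give $\fa_\star[u]\ge c\|u\|^2_{L^2(\Gamma_\star)}$, with $c>0$ independent of $\tau$. By the max-min principle, $\lambda_2^\star\ge c$.

Let $\cN$ consist of those $u\in\cV$ with $(u,\Psi_\star)_{L^2(\Gamma_\star)}=0$ for both $\star$. For such $u$ we get $\|u\|^2_{H^1(Q_\star)}\le C\fa_\star[u]$. A bounded extension from the stiff phase into $Q_\soft$ gives \eqref{eq:ext}, so Lemma \ref{lem:split} applies. Any $v\in\cV$ equals $c_\star\Psi_\star+u$ on $Q_\star$, for some $u\in\cN$. By \eqref{eq:steklov}, $v\in V$ exactly when $u$ vanishes on the stiff phase.

Finally, a fixed two-dimensional subspace of $C_c^\infty(Q_\ls)$ contains some $w\ne0$ orthogonal to $\Psi_\ls$ in $L^2(Q_\ls)$. Then $w\in W$, $Pw=0$ and $\fa[w]\le C\|w\|^2$.
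\end{proof}

\section{Norm-resolvent asymptotics}\label{s:asymp}

Fix a splitting and $z\in\rho(\Ah)$. Put
\begin{equation}\label{eq:theta}
s=1+|z|,\qquad\theta(z)=1+\frac{1+|z|}{\dist(z,\sigma(\Ah))}.
\end{equation}
Let $F$ be an antilinear functional on $V$ with $|F(\varphi)|\le C_F\,\ft_{-s}[\varphi]^{1/2}$. By the spectral theorem, there is a unique $v\in V$ with $\ft_z(v,\cdot)=F$ on $V$, and
\begin{equation}\label{eq:solve}
\ft_{-s}[v]^{1/2}\le C_F\sup_{x\in\sigma(\Ah)}\frac{x+s}{|x-z|}\le(2\theta(z)-1)\,C_F.
\end{equation}
This justifies the following definition.

\begin{defn}
For $w\in W$, let $S(z)w$ be the element of $w+V$ such that $\ft_z(S(z)w,\varphi)=0$ for all $\varphi\in V$. We regard $S(z)$ as an operator from $W$ to $\cH$. Define $M(z):W\to W$ by
\[
\fa(M(z)w,w')=\fb_z(S(z)w,w'),\qquad w,w'\in W.
\]
\end{defn}

Since $V$ and $W$ are $\fa$-orthogonal,
\begin{equation}\label{eq:schur}
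\ft_z(S(z)w,w')=\fa\big((\eps^{-2}+M(z))w,w'\big).
\end{equation}
For the same reason, $\eps^{-2}$ does not appear in the coupling between $V$ and $W$. This is why the next bounds do not depend on $\eps$.

\begin{lem}\label{lem:bounds}
We have $\|S(z)\|\le2\sqrt\kappa\,\theta(z)$ and $\|M(z)\|\le2\kappa(1+|z|)\theta(z)$. The operators $S=S(-1)$ and $M=M(-1)$ satisfy
\begin{equation}\label{eq:SM}
S^*S\le M\le\kappa I,\qquad\|(I-P)S\|^2=\kappa_0.
\end{equation}
\end{lem}

\begin{proof}
Write $|u|_s^2=\fb[u]+s\|u\|^2$. Then $|\fb_z(u,u')|\le|u|_s|u'|_s$ and $|u|_s^2\le\ft_{-s}[u]$. For $w\in W$ we have $|w|_s^2\le\kappa s\,\fa[w]$.

The function $v=S(z)w-w$ solves $\ft_z(v,\varphi)=-\fb_z(w,\varphi)$ for $\varphi\in V$. By \eqref{eq:solve}, $|v|_s\le(2\theta(z)-1)|w|_s$, and so $|S(z)w|_s\le2\theta(z)|w|_s$. The two norm bounds follow.

For $z=-1$, \eqref{eq:schur} gives
\[
\fa(Mw,w)=\ft_{-1}[Sw]-\eps^{-2}\fa[w]=\eps^{-2}\fa[v]+\fb[Sw]+\|Sw\|^2\ge\|Sw\|^2.
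\]
Since $Sw$ minimizes $\ft_{-1}$ on $w+V$, the same quantity is at most $\fb[w]+\|w\|^2\le\kappa\,\fa[w]$. Finally, $(I-P)Sw=(I-P)w$.
\end{proof}

\begin{prop}[Krein-type formula]\label{prop:krein}
If $I+\eps^2M(z)$ is invertible, then $z\in\rho(A)$ and
\begin{equation}\label{eq:krein}
(A-z)^{-1}=(\Ah-z)^{-1}+\eps^2S(z)\big(I+\eps^2M(z)\big)^{-1}S(\bar z)^*.
\end{equation}
\end{prop}

\begin{proof}
Let $f\in\cH$ and $u_0=(\Ah-z)^{-1}f$. For any $w\in W$, the function $u=u_0+S(z)w$ satisfies $\ft_z(u,\varphi)=(f,\varphi)$ for $\varphi\in V$. We choose $w$ so that this also holds on $W$.

Let $w'\in W$ and write $S(\bar z)w'=w'+v'$. Since $\ft_z(u_0,S(\bar z)w')=0$, we have
\[
(f,w')-\ft_z(u_0,w')=(f,w')+\ft_z(u_0,v')=(f,S(\bar z)w')=\fa(S(\bar z)^*f,w').
\]
By \eqref{eq:schur}, the required condition is $(\eps^{-2}+M(z))w=S(\bar z)^*f$, which we can solve. Thus $A-z$ is onto. As $A$ is self-adjoint, $z\in\rho(A)$, and \eqref{eq:krein} follows.
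\end{proof}

\section{Identifying the homogenized operator}\label{s:ident}

\subsection{The non-periodic case}

By Proposition \ref{prop:network}, $\Hh$ is isomorphic to $L^2(\Omega_\soft)\oplus\ell^2$. The form of $\Ah$ and the squared norm are
\[
\fb[v]+\eps^{-2}\sum_{j,l}K_{jl}c_j\overline{c_l}\qquad\text{and}\qquad\|v\|^2_{L^2(\Omega_\soft)}+\sum_{j,l}G_{jl}c_j\overline{c_l},
\]
where $K_{jl}=\fa(\Phi_j,\Phi_l)$ and $G_{jl}=(\Phi_j,\Phi_l)_{L^2(\Omega_\st)}$. So the stiff phase is replaced by a network with one node for each ball. The matrices $K$ and $G$ do not depend on the contrast, and they are short-ranged.

\begin{prop}
There are $C,\gamma>0$, depending only on $d,\Lambda,r,\kappa$, such that
\[
\int_{\Omega_\st}e^{2\gamma|y-y_j|}\big(|\Phi_j|^2+|\nabla\Phi_j|^2\big)\le C,\qquad|K_{jl}|+|G_{jl}|\le Ce^{-\gamma|y_j-y_l|}.
\]
\end{prop}

\begin{proof}
We use exponential weights in the manner of Combes and Thomas \cite{CT}. Let
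\[
F(y)=y_l+2\big(1-r/|y-y_l|\big)_+(y-y_l)\quad\text{on each }B(y_l,2r),
\]
and $F(y)=y$ elsewhere. This map is $2$-Lipschitz, it is constant on each $B_l$, and $|F(y)-y|\le r$. For $T>0$ put $\xi(y)=\min(|F(y)-y_j|,T)$. Then multiplication by $e^{\gamma\xi}$ preserves $\cN$, and $\xi=0$ on $B_j$.

Let $w$ be the $W$-component of $\omega_j$, and let $g=e^{\gamma\xi}w\in\cN$. Since $\omega_j-w\in V$,
\[
\fa(w,e^{2\gamma\xi}w)=\fa(\omega_j,w)=\fa[w]\le\fa[\omega_j].
\]
By \eqref{eq:ext}, $\|g\|^2_{L^2(\Omega_\st)}\le\kappa\,\fa[g]$. Hence the real part of the left side is
\[
\fa[g]-\gamma^2\int_{\Omega_\st}(a\nabla\xi\cdot\nabla\xi)|g|^2\ge(1-4\gamma^2\Lambda\kappa)\,\fa[g].
\]
With $\gamma=(8\Lambda\kappa)^{-1/2}$ we get $\|g\|_{H^1(\Omega_\st)}\le C$. Letting $T\to\infty$ proves the first bound. The second follows by Cauchy--Schwarz.
\end{proof}

\subsection{The periodic case}

\begin{prop}\label{prop:same}
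Suppose that the interfaces are smooth and $a=I$. Then the operator $\Ah$ given by Proposition \ref{prop:cell} is the operator $\mathcal A^{(\tau)}_{\eps,\mathrm{hom}}$ of \cite{Lim}, for the same choice of Steklov eigenfunctions.
\end{prop}

\begin{proof}
We use the notation of \cite[Sections 6 and 7]{Lim}. Both operators act in $L^2(Q_\soft)\oplus\C\Psi_\itr\oplus\C\Psi_\ls$. An element $u$ of the domain of $\mathcal A^{(\tau)}_{\eps,\mathrm{hom}}$ is $H^2$ on $Q_\soft$ and has matching traces on $\Gamma=\Gamma_\itr\cup\Gamma_\ls$, so $u\in V$.

Pair $\mathcal A^{(\tau)}_{\eps,\mathrm{hom}}u$ with $\varphi\in V$. By Green's formula, the soft component contributes $\fb(u,\varphi)+(\Gamma_1^\soft u,\varphi)_{L^2(\Gamma)}$, where $\Gamma_1^\soft u$ is minus the conormal derivative from $Q_\soft$. By the definition of the operator, the stiff components contribute
\[
-(\Gamma_1^\soft u,\varphi)_{L^2(\Gamma)}+\eps^{-2}\sum_\star\lambda_1^\star(u,\varphi)_{L^2(\Gamma_\star)}.
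\]
By \eqref{eq:steklov}, the total is $\ft(u,\varphi)$. Thus $\mathcal A^{(\tau)}_{\eps,\mathrm{hom}}\subset\Ah$. Both are self-adjoint, so they are equal.
\end{proof}

At leading order the Steklov problem can be avoided. Let $\chi_1,\dots,\chi_d\in\cV_\ls$ be the classical correctors, defined by
\[
\int_{Q_\ls}a(e_j+\nabla\chi_j)\cdot\overline{\nabla\varphi}=0\quad\text{for all }\varphi\in\cV_\ls,\qquad\langle\chi_j\rangle_{Q_\ls}=0.
\]
Put $\Theta=1+i\tau\cdot\chi$ and
\[
X=\{v\in H^1_\per(Q):v|_{Q_\ls}\in\C\Theta,\ v|_{Q_\itr}\in\C e^{-i\tau\cdot y}\}.
\]
The next result is a high-contrast counterpart of the corrector estimate of Birman and Suslina \cite{BS}. Lemma \ref{lem:restrict}(ii) extends it to other values of $z$.

\begin{prop}\label{prop:explicit}
For $\eps\le1$ we have $0\le(A_\eps^{(\tau)}+1)^{-1}-(A_X+1)^{-1}\le C\eps^2I$, with $C$ independent of $\eps$ and $\tau$.
\end{prop}

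\begin{proof}
For $\varphi\in\cV_\ls$ we have
\begin{equation}\label{eq:coerc}
|\tau|^2\|\varphi\|^2_{H^1(Q_\ls)}+\|\nabla\varphi\|^2_{L^2(Q_\ls)}\le C\fa_\ls[\varphi],\qquad
|\fa_\ls(\Theta,\varphi)|\le C|\tau|^2\|\varphi\|_{H^1(Q_\ls)}.
\end{equation}
The first bound is proved as in \cite[Appendix A]{Lim}. Extend $e^{i\tau\cdot y}\varphi$ into $I_0$ with control of the gradient, expand in a Fourier series, and use $|2\pi n+\tau|\ge\max(|\tau|,\pi|n|)$ for $n\in\mathbb Z^d$. The second follows from the corrector equation, since $(\nabla+i\tau)\Theta=i(\tau+\nabla(\tau\cdot\chi))-(\tau\cdot\chi)\tau$.

Let $\|f\|=1$ and $u=(A_\eps^{(\tau)}+1)^{-1}f$, so that $\ft_{-1}[u]\le1$. Test the equation with a bounded extension of $\varphi\in\cV_\star$ that vanishes on the other stiff component. This gives
\begin{equation}\label{eq:small}
|\fa_\star(u,\varphi)|\le C\eps^2\|\varphi\|_{H^1(Q_\star)}.
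\end{equation}
Taking $\varphi=u$ and using \eqref{eq:coerc}, we get $|\tau|^2\|u\|_{H^1(Q_\ls)}\le C\eps^2$. Hence $c=\langle u\rangle_{Q_\ls}$ satisfies $|c||\tau|^2\le C\eps^2$. The function $w=u-c\Theta$ has mean zero on $Q_\ls$, so
\[
\|w\|^2_{H^1(Q_\ls)}\le C\fa_\ls[w]=C\big(\fa_\ls(u,w)-c\,\fa_\ls(\Theta,w)\big)\le C\eps^2\|w\|_{H^1(Q_\ls)}.
\]
On $Q_\itr$ put $w=u-\langle e^{i\tau\cdot y}u\rangle_{Q_\itr}e^{-i\tau\cdot y}$. Poincar\'e's inequality and \eqref{eq:small} give the same bound there. Extend $w$ to $Q$ with $\|w\|_{H^1(Q)}\le C\eps^2$. Then $u-w\in X$ and $\ft_{-1}[w]\le C\eps^2$. Now apply Lemma \ref{lem:restrict}(i).
\end{proof}

\section{Homogenization result}\label{s:result}

For an integer $N\ge0$ and $z\in\rho(\Ah)$, define
\[
\cR_N(z)=(\Ah-z)^{-1}+\sum_{k=1}^N\eps^{2k}S(z)\big(-M(z)\big)^{k-1}S(\bar z)^*.
\]
Concretely, $\cR_N(z)f=\sum_{k=0}^N\eps^{2k}u_k$, where $u_0=(\Ah-z)^{-1}f$, $u_k=S(z)w_k$ for $k\ge1$, and the $w_k\in W$ solve
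\[
\fa(w_1,w)=(f,w)-\fb_z(u_0,w),\qquad\fa(w_{k+1},w)=-\fb_z(u_k,w)\qquad\text{for all }w\in W.
\]
Each corrector therefore requires one coercive problem that does not involve the contrast, and one solution of the homogenized problem. The $u_k$ depend on the contrast only through $\Ah$.

\begin{thm}[Homogenization to all orders]\label{thm:main}
Let $A$ be one of the following:
\begin{itemize}
\item $A_\eps$ under Assumption \ref{ass}, with the splitting of Proposition \ref{prop:network};
\item $A_\eps^{(\tau)}$, with the splitting of Proposition \ref{prop:cell}.
\end{itemize}
In both cases $\kappa$ and $1/\kappa_0$ are bounded independently of $\eps$ and $\tau$. The following hold for every $N\ge0$.
\begin{enumerate}[label=(\alph*)]
\item Let $z\in\rho(\Ah)$, let $\theta(z)$ be as in \eqref{eq:theta}, and suppose that $\delta:=2\kappa\eps^2(1+|z|)\theta(z)<1$. Then $z\in\rho(A)$ and
\[
\|(A-z)^{-1}-\cR_N(z)\|\le4\kappa\,\theta(z)^2\,\eps^2\,\frac{\delta^N}{1-\delta}.
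\]
\item For every $\eps>0$, the operator $(-1)^N[(A+1)^{-1}-\cR_N(-1)]$ is non-negative, and
\[
\frac{(\kappa_0\eps^2)^{N+1}}{1+\kappa\eps^2}\le\|(A+1)^{-1}-\cR_N(-1)\|\le(\kappa\eps^2)^{N+1}.
\]
\item If $\kappa\eps^2<1$, then $\cR_N(-1)=(A_{[N]}+1)^{-1}$ for a self-adjoint operator $A_{[N]}$. It equals $\Ah$ for $N=0$, and acts in $\cH$ for $N\ge1$. For all $z\in\rho(A)\cap\rho(A_{[N]})$,
\[
\|(A-z)^{-1}-(A_{[N]}-z)^{-1}\|\le(\kappa\eps^2)^{N+1}\Big(1+\frac{|z+1|}{\dist(z,\sigma(A))}\Big)\Big(1+\frac{|z+1|}{\dist(z,\sigma(A_{[N]}))}\Big).
\]
\item Every bounded operator $T$ with range in $\Hh$ satisfies $\|(A+1)^{-1}-T\|\ge\kappa_0\eps^2/(1+\kappa\eps^2)$.
\end{enumerate}
\end{thm}

\begin{proof}
Whenever $I+\eps^2M(z)$ is invertible, Proposition \ref{prop:krein} gives
\begin{equation}\label{eq:rem}
(A-z)^{-1}-\cR_N(z)=\eps^2S(z)\big(-\eps^2M(z)\big)^N\big(I+\eps^2M(z)\big)^{-1}S(\bar z)^*.
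\end{equation}

(a) Lemma \ref{lem:bounds} gives $\|\eps^2M(z)\|\le\delta$. Insert this and the bound for $S(z)$ into \eqref{eq:rem}, noting that $\theta(\bar z)=\theta(z)$.

(b) By \eqref{eq:SM}, $0\le M\le\kappa I$ and $\|S\|^2\le\kappa$. So \eqref{eq:rem} holds at $z=-1$ for every $\eps$, and it gives the sign and the upper bound. It also shows that the norm in question is at least $\eps^{2N+2}(1+\kappa\eps^2)^{-1}\|SM^NS^*\|$.

Let $\|f\|=1$ and $w=S^*f\ne0$. Then $\fa(Mw,w)\ge\|Sw\|^2\ge|(Sw,f)|^2=\fa[w]^2$. Jensen's inequality for the spectral measure of $M$ yields
\[
(SM^NS^*f,f)=\fa(M^Nw,w)\ge\fa[w]\Big(\frac{\fa(Mw,w)}{\fa[w]}\Big)^N\ge\fa[w]^{N+1}.
\]
Taking the supremum over $f$, we get $\|SM^NS^*\|\ge\|S\|^{2N+2}\ge\kappa_0^{N+1}$.

(c) Let $N\ge1$. The polynomial $\sum_{k<N}(-x)^k$ is positive on $[0,1)$, so $\sum_{k<N}(-\eps^2M)^k$ is positive definite. Hence $\cR_N(-1)\ge0$. If $\cR_N(-1)f=0$, then $Pf=0$ and $S^*f=0$. So $f$ is orthogonal to $V+SW=\cV$, and $f=0$. Therefore $A_{[N]}=\cR_N(-1)^{-1}-I$ is self-adjoint. The estimate follows from (b) and Lemma \ref{lem:restrict}(ii).

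(d) The norm is at least $\|(I-P)(A+1)^{-1}(I-P)\|$. By \eqref{eq:krein} and \eqref{eq:SM}, this is at least $\eps^2(1+\kappa\eps^2)^{-1}\|(I-P)S\|^2$.
\end{proof}

\begin{rmk}
On a compact subset of $\C\setminus\R$, $\theta$ is bounded independently of $\eps$ and $\tau$. So for small $\eps$, part (a) gives the error $(C\eps^2)^{N+1}$, with $C$ independent of $N$. By Proposition \ref{prop:same}, the case $N=0$ contains \eqref{eq:lim}. For bounded $z$ the series converges down to distance $C\eps^2$ from $\sigma(\Ah)$. In sectors avoiding $(0,\infty)$ it converges for $1\le|z|\le c\eps^{-2}$. Part (d) shows that no other operator on Lim's space can improve \eqref{eq:lim}, so correctors are necessary.
\end{rmk}

\section{A closer look at the spectrum}\label{s:spec}

Fix an array of inclusions in $\Omega=\R^d$ and a field $a$, both independent of $\eps$. Let $Z_n$ be the space of functions in $H^1_0(I_n)$ that are constant on $C_n$. Let $D_n$ be the operator of $\fb|_{Z_n}$; it has compact resolvent. Put $Z=\bigoplus_nZ_n$ and $D=\bigoplus_nD_n$, so that $\sigma(D)$ is the closure of $\bigcup_n\sigma(D_n)$.

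For $\lambda\in[0,\infty)\setminus\sigma(D)$, let $T_\lambda=I+\lambda(D-\lambda)^{-1}$. This bounded self-adjoint operator is the identity on the landscape, and acts on each inclusion separately. It therefore extends to $L^2_{\mathrm{loc}}(\R^d)$, and
\begin{equation}\label{eq:local}
\|T_\lambda u\|_{L^2(q)}\le\|T_\lambda\|\,\|u\|_{L^2(q^*)}
\end{equation}
for each cube $q$, where $q^*$ is $q$ enlarged by $1/\varrho$ on all sides. In particular, the real function $b_\lambda=\lambda T_\lambda1$ satisfies $\langle b_\lambda^2\rangle_q\le C$ on cubes of side at least $1$.

\begin{defn}
Following \cite{CCV}, where there are no cores, set
\[
\beta_\infty(\lambda)=\lim_{L\to\infty}\ \sup_{q\text{ of side }L}\langle b_\lambda\rangle_q,\qquad
\cG=\sigma(D)\cup\{\lambda\in[0,\infty)\setminus\sigma(D):\beta_\infty(\lambda)\ge0\}.
\]
\end{defn}

The limit exists. Indeed, by tiling, the supremum at side $L'>L\ge1$ exceeds the one at side $L$ by at most $CL/L'$.

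\begin{thm}\label{thm:spec}
If $\lambda\in\cG$, then $\dist(\lambda,\sigma(A_\eps))\to0$ as $\eps\to0$. If $\lambda\in\R\setminus\cG$, then $\liminf_{\eps\to0}\dist(\lambda,\sigma(A_\eps))>0$.
\end{thm}

\begin{rmk}
Almost every realization of the random media of \cite{CCV} is an array without cores. So the limit spectrum there is $\cG$, without any assumption on the range of dependence. The second assertion of the theorem was proved in \cite{CCV} for those media; the first is the part that was open. For the periodic stiff-soft-stiff composite,
\[
\beta_\infty(\lambda)=\lambda+\lambda^2\sum_m\frac{|\int_{I_0}\zeta_m|^2}{d_m-\lambda},
\]
where $(d_m,\zeta_m)$ are the normalized eigenpairs of $D_0$. We claim no rate of convergence in Theorem \ref{thm:spec}.
\end{rmk}

In the rest of this section, $c$ and $C$ may depend on the medium and on $\lambda$.

\subsection{Reduction to the stiff landscape}

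Let $\cV_\rig$ be the space of functions in $H^1(\R^d)$ that are constant on each core, and let $A_\rig$ be the operator of $\ft|_{\cV_\rig}$. Then $V\subset\cV_\rig$. Indeed, if $v\in V$ and $B_j\subset C_n$, any extension of $v-\langle v\rangle_{B_j}$ from $C_n$ to $H^1_0(I_n)$ lies in $\cN$. Testing with it gives $\nabla v=0$ on $C_n$. By Lemma \ref{lem:restrict}(i) and Theorem \ref{thm:main}(b),
\[
\|(A_\eps+1)^{-1}-(A_\rig+1)^{-1}\|\le\kappa\eps^2.
\]
The spectra of these two resolvents are within Hausdorff distance $\kappa\eps^2$. So it suffices to prove Theorem \ref{thm:spec} for $A_\rig$.

For $u\in H^1(\R^d)$, let $Eu$ minimize $\fb$ among the elements of $\cV_\rig$ that agree with $u$ on $\Omega_\ls$. Then
\begin{equation}\label{eq:E}
\|\nabla Eu\|\le C\|\nabla u\|_{L^2(\Omega_\ls)},\qquad\|u-Eu\|\le C\|\nabla u\|.
\end{equation}
For the first bound we use (E1) and (E2) of Appendix \ref{app}. A competitor is obtained from $\hat u$ by subtracting, in each $I_n$, the extension of $\hat u-\langle\hat u\rangle_{C_n}$ from $C_n$. The second bound follows from the first and Friedrichs' inequality in each $I_n$.

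Let $Y$ be the range of $E$. Then $\cV_\rig=Y\dotplus Z$, and $Y$ and $Z$ are $\ft$-orthogonal. For $v,\varphi\in Y$ and $\zeta\in Z$, we have $T_\lambda v-v\in Z$ and
\begin{equation}\label{eq:k}
\ft_\lambda(T_\lambda v,\varphi+\zeta)=\ft(v,\varphi)-\lambda(T_\lambda v,\varphi)=:\fk(v,\varphi).
\end{equation}

Next, tile $\R^d$ by a grid of cubes $q$ of side $L\ge1$, and put $\mu(q)=\langle b_\lambda\rangle_q$. On $q$ we have $\lambda T_\lambda u-\langle u\rangle_qb_\lambda=\lambda T_\lambda(u-\langle u\rangle_q)$. Apply \eqref{eq:local}, and Poincar\'e's inequality for $u$ on $q^*$ and for $\varphi$ on $q$. This gives, for $u,\varphi\in H^1(\R^d)$,
\begin{equation}\label{eq:avg}
\Big|\lambda(T_\lambda u,\varphi)-\sum_q|q|\,\mu(q)\langle u\rangle_q\overline{\langle\varphi\rangle_q}\Big|\le C_L\big(\|\nabla u\|\,\|\varphi\|+\|u\|\,\|\nabla\varphi\|\big).
\end{equation}

\subsection{Selecting nearly homogeneous cubes}

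By definition, there are large cubes on which $b_\lambda$ has mean close to $\beta:=\beta_\infty(\lambda)$. This is not enough to carry a wave, since the effective conductivity of such a cube may vary on the scale of the wavelength. We therefore maximize the mean of $b_\lambda$ plus a small multiple of a conductivity.

Fix $\eta\in(0,1)$. Let $\alpha=a$ on $\Omega_\ls$ and $\alpha=\eta a$ elsewhere. For a cube $q$, let $h_q$ be the real minimizer in
\[
\nu(q)=\min\big\{\langle\alpha\nabla h\cdot\nabla h\rangle_q:h\in e_1\cdot y+H^1_0(q;\R)\big\}\in[\eta/\Lambda,\Lambda].
\]
Suppose that a cube $U$ is tiled by congruent cubes $q$. Write $\avg$ for the average over them, and let $h$ be the function equal to $h_q$ on each $q$. Since $h-h_U\in H^1_0(U)$,
\begin{equation}\label{eq:subadd}
\mu(U)=\avg\mu(q),\qquad\avg\nu(q)-\nu(U)=\big\langle\alpha\nabla(h-h_U)\cdot\nabla(h-h_U)\big\rangle_U\ge0.
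\end{equation}

\begin{lem}\label{lem:cubes}
There is $\bar\nu\in[\eta/\Lambda,\Lambda]$ with the following property. For each $\gamma>0$ there are $L\ge1$ and arbitrarily large cubes $U$, tiled by cubes $q$ of side $L$, such that
\[
\avg\nu(q)-\nu(U)\le2\gamma,\qquad\avg|\nu(q)-\bar\nu|\le3\gamma,\qquad\avg|\mu(q)-\beta|\le\Lambda\eta+3\gamma.
\]
\end{lem}

\begin{proof}
For $t\ge0$ and $L=1,2,4,\dots$, let $m_L(t)$ be the supremum of $\mu(q)+t\nu(q)$ over all cubes of side $L$. By \eqref{eq:subadd}, $m_L(t)$ decreases to a limit $m(t)$. The function $m$ is convex, $m(0)=\beta$, and its difference quotients lie in $[\eta/\Lambda,\Lambda]$. Fix $t\in(0,\eta)$ at which $m$ is differentiable, and put $\bar\nu=m'(t)$.

Given $\gamma$, choose $s\in(0,t)$ with $m(t\pm s)\le m(t)\pm s\bar\nu+\gamma s$. Then choose $L$ with $m_L\le m+\gamma s$ at the three points $t$ and $t\pm s$. For every dyadic side length larger than $L$, there is a cube $U$ with $\mu(U)+t\nu(U)\ge m(t)-\gamma s$. Put
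\[
e(q)=m(t)+\gamma s-\mu(q)-t\nu(q)\ge0.
\]
By \eqref{eq:subadd},
\[
\avg e(q)+t\big(\avg\nu(q)-\nu(U)\big)\le2\gamma s,
\]
and both terms are non-negative. This gives the first claim, and $\avg e(q)\le2\gamma s$.

From $\mu(q)+(t\pm s)\nu(q)\le m(t\pm s)+\gamma s$ we get $\pm s(\nu(q)-\bar\nu)\le\gamma s+e(q)$. This gives the second claim. For the third, write
\[
\mu(q)-\beta=\big(m(t)-\beta-t\nu(q)\big)+\gamma s-e(q),
\]
and note that $m(t)-\beta$ and $t\nu(q)$ both lie in $[0,\Lambda t]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spec}}

Negative $\lambda$ need no argument, so let $\lambda\ge0$.

\medskip\noindent\textbf{Step 1: $\lambda\notin\cG$.} Choose $L$ such that $\mu(q)\le-c<0$ for all cubes of side $L$. By \eqref{eq:E}, \eqref{eq:avg} and Poincar\'e's inequality, for $v\in Y$ and small $\eps$,
\[
\fk[v]\ge c\eps^{-2}\|\nabla v\|^2+c\|v\|^2-C_L\big(\|\nabla v\|^2+\|v\|\,\|\nabla v\|\big)\ge\tfrac c2\|v\|^2.
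\]
Suppose that $(A_\rig-\lambda)u=f$, and let $v=Eu$. Testing with $Z$ gives $u=T_\lambda v+(D-\lambda)^{-1}f$. Testing with $T_\lambda v$ and using \eqref{eq:k} gives $\fk[v]=(f,T_\lambda v)$. Hence $\|v\|\le C\|f\|$, and so $\|u\|\le C\|f\|$. Thus $\dist(\lambda,\sigma(A_\rig))\ge1/C$.

\medskip\noindent\textbf{Step 2: $\lambda\in\sigma(D)$.} By density, we may assume that $D_n\zeta=\lambda\zeta$ for some $\zeta\ne0$. We use the monotone convergence theorem for forms \cite{Si}: if closed non-negative forms increase, their resolvents converge strongly to the resolvent of the limit form, defined where the supremum is finite. As $\eps\downarrow0$ the forms $\ft|_{\cV_\rig}$ increase, and the limit is $\fb|_Z$, because $\fa[u]=0$ forces $Eu=0$ by \eqref{eq:E}. So $u_\eps=(\lambda+1)(A_\rig+1)^{-1}\zeta$ tends to $\zeta$, and $(A_\rig-\lambda)u_\eps=(\lambda+1)(\zeta-u_\eps)\to0$.

\medskip\noindent\textbf{Step 3: $\lambda\notin\sigma(D)$ and $\beta\ge0$; construction of a quasimode.} Fix $\eta\in(0,1)$ and take $\bar\nu$ from Lemma \ref{lem:cubes}. Put
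\[
k=(\beta/\bar\nu)^{1/2},\qquad\gamma=\eta(1+k^2)^{-2},
\]
and take the corresponding $L$. Below, $C'$ may depend on $\eta$, $k$ and $L$, while $c$ and $C$ may not. None of them depends on $\eps$.

For small $\eps$, take a cube $U$ from the lemma with side at least $\eps^{-2}$. Let $h$ be as in \eqref{eq:subadd}, and put
\[
\phi=h-e_1\cdot y,\qquad p=\alpha\nabla h,\qquad p_U=\alpha\nabla h_U.
\]
The field $p_U$ is divergence free in $U$. On each $q$ we have $\phi\in H^1_0(q)$, so
\[
\langle\phi^2+|\nabla h|^2\rangle_q\le C',\qquad\langle|p|^2\rangle_q\le\Lambda^2,\qquad\langle p\cdot e_1\rangle_q=\nu(q).
\]
Lemma \ref{lem:cubes} and the identity $k^2\bar\nu=\beta$ give
\begin{equation}\label{eq:three}
k^2\!\int_{U\setminus\Omega_\ls}\!|p|^2\le C\eta|U|,\qquad(1+k^2)^2\!\int_U|p-p_U|^2\le C\eta|U|,\qquad\avg|k^2\nu(q)-\mu(q)|^2\le C\eta.
\end{equation}
For the first bound, use $|p|^2\le\eta\Lambda\,\alpha\nabla h\cdot\nabla h$ off the landscape, and $k^2\avg\nu(q)\le\beta+3$. The second follows from \eqref{eq:subadd}. For the third, use $|k^2\nu-\mu|^2\le2\Lambda k^4|\nu-\bar\nu|+C|\mu-\beta|$.

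Choose $\xi\in C_c^\infty(U)$ with $0\le\xi\le1$, $|\nabla\xi|\le C\eps^2$, and $\xi=1$ on the concentric cube of half the side. Define
\[
g=\xi\,e^{i\eps ke_1\cdot y},\qquad u=(1+i\eps k\phi)\,g,\qquad v=Eu.
\]
Then $|\nabla g-i\eps kge_1|\le C\eps^2$. The product rule and \eqref{eq:E} give
\begin{equation}\label{eq:ansatz}
\|\nabla u-i\eps kg\nabla h\|\le C'\eps^2|U|^{1/2},\qquad\|\nabla v\|+\|v-g\|\le C'\eps|U|^{1/2}.
\end{equation}
The quasimode is $T_\lambda v$. It equals $u$ on $\Omega_\ls$, and $|u|\ge\xi$. By Lemma \ref{lem:array}, $\|T_\lambda v\|\ge c|U|^{1/2}$.

\medskip\noindent\textbf{Step 4: the residual.} Let $\varphi\in Y$. Write $J\approx J'$ if
\[
|J-J'|\le(C\sqrt\eta+C'\eps)\,|U|^{1/2}\big(\|\varphi\|+\eps^{-1}\|\nabla\varphi\|\big).
\]
By \eqref{eq:ansatz} and the first bound in \eqref{eq:three},
\[
\ft(v,\varphi)\approx\eps^{-2}\int_{\Omega_\ls}a\nabla u\cdot\nabla\bar\varphi\approx\frac{ik}\eps\int_{U\cap\Omega_\ls}g\,p\cdot\nabla\bar\varphi\approx\frac{ik}\eps\int_Ug\,p\cdot\nabla\bar\varphi.
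\]
Since $g\bar\varphi\in H^1_0(U)$, the last expression equals
\[
\frac{ik}\eps\int_U(p-p_U)\cdot\nabla(g\bar\varphi)-\frac{ik}\eps\int_U\bar\varphi\,p\cdot\nabla g\approx k^2\int_U(p\cdot e_1)\,g\bar\varphi.
\]
Here we used the second bound in \eqref{eq:three}, together with $\|\nabla(g\bar\varphi)\|\le\|\nabla\varphi\|+\eps(k+C\eps)\|\varphi\|$.

On each $q$ we have $|g-\langle g\rangle_q|\le C'\eps$. Use this with Poincar\'e's inequality for $\varphi$, then the third bound in \eqref{eq:three}, then \eqref{eq:avg}, and finally \eqref{eq:ansatz}:
\begin{align*}
k^2\int_U(p\cdot e_1)\,g\bar\varphi&\approx\sum_{q\subset U}|q|\,k^2\nu(q)\langle g\rangle_q\overline{\langle\varphi\rangle_q}\approx\sum_{q\subset U}|q|\,\mu(q)\langle g\rangle_q\overline{\langle\varphi\rangle_q}\\
&\approx\lambda(T_\lambda g,\varphi)\approx\lambda(T_\lambda v,\varphi).
\end{align*}
Thus $\fk(v,\varphi)\approx0$.

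Now let $\psi\in\cV_\rig$ and $\varphi=E\psi$. By \eqref{eq:E}, $\|\varphi\|+\eps^{-1}\|\nabla\varphi\|\le C\,\ft_{-1}[\psi]^{1/2}$. With \eqref{eq:k} and the lower bound for $\|T_\lambda v\|$, we obtain
\[
|\ft_\lambda(T_\lambda v,\psi)|\le(C\sqrt\eta+C'\eps)\,\|T_\lambda v\|\,\ft_{-1}[\psi]^{1/2}.
\]
By the spectral theorem,
\[
\inf_{x\in\sigma(A_\rig)}\frac{|x-\lambda|}{\sqrt{1+x}}\le C\sqrt\eta+C'\eps.
\]
Let $\eps\to0$ and then $\eta\to0$. This shows that $\dist(\lambda,\sigma(A_\rig))\to0$, and completes the proof.\qed

\appendix
\section{Proof of Lemma \ref{lem:array}}\label{app}

We use two known consequences of Stein's extension theorem \cite{St} and the uniform Poincar\'e inequality for minimally smooth domains; see \cite[Section 3.2]{CCV}. The constants depend only on $d$, $\varrho$ and the smoothness constants.
\begin{enumerate}[label=(E\arabic*)]
\item For $u\in H^1(\R^d)$ there is $\hat u\in u+\bigoplus_nH^1_0(I_n)$ with $\|\nabla\hat u\|\le C\|\nabla u\|_{L^2(\R^d\setminus\bigcup_nI_n)}$.
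\item Every $u\in H^1(C_n)$ satisfies $\|u-\langle u\rangle_{C_n}\|_{L^2(C_n)}\le C\|\nabla u\|_{L^2(C_n)}$, and has an extension in $H^1_0(I_n)$ of norm at most $C\|u\|_{H^1(C_n)}$.
\end{enumerate}

Minimally smooth sets satisfy uniform interior and exterior cone conditions. Combined with Definition \ref{def:array}, this gives $r$ and $L_0$ with two properties. Each non-empty core contains a ball of radius $2r$. Each cube of side $L_0$ contains a ball of radius $2r$ that either lies in $\Omega_\ls$ or misses $\Omega$. The last assertion of the lemma follows.

Choose one such ball in each non-empty core, and one in each cube of a grid of side $L_0$. Discard those that miss $\Omega$, and let the $B_j$ be the remaining balls with their radii halved. At least one ball remains if $\Omega$ contains a cube of side $2L_0$.

Let $u\in H^1_0(\Omega)$ have mean zero on every $B_j$. Extend it by zero, and take $\hat u\in H^1_0(\Omega)$ from (E1). Every grid cube contains a ball of radius $r$ on which $\hat u$ has mean zero. Poincar\'e's inequality on these cubes gives $\|\hat u\|_{H^1}\le C\|\nabla u\|_{L^2(\Omega_\ls)}$. In the same way, (E2) gives $\|u\|_{H^1(C_n)}\le C\|\nabla u\|_{L^2(C_n)}$.

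By (E2), extend $u-\hat u$ from each $C_n$ to an element of $H^1_0(I_n)$, and add these extensions to $\hat u$. The result $\tilde u$ agrees with $u$ on $\Omega_\st$, and $\|\tilde u\|_{H^1}\le C\|\nabla u\|_{L^2(\Omega_\st)}$. This proves \eqref{eq:ext}.\qed

\end{document}
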